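\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\cone}{cone}
\newcommand{\modi}[1]{\mathrm{mod}_{\infty}\text{-}#1}
\newcommand{\hb}{\mathrm{hb}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcX}{\mathcal{X}}

\begin{document}

\title[Sauter's tilting theorem]{A short proof of Sauter's tilting theorem for exact categories}
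\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sauter determined the exact categories with enough projectives in which $n$-tilting subcategories induce bounded derived equivalences. Her proof goes through a generalization of Miyashita's theorem. We replace it by two short arguments. First, an $n$-tilting subcategory always induces an equivalence of right bounded derived categories. Second, following Rickard, the bounded complexes over a functor category can be recognized from the triangulated structure alone.
The resulting criterion does not mention the tilting subcategory and does not require projectives. Thus, as Sauter conjectured, either all $n$-tilting subcategories of an exact category induce bounded derived equivalences or none does.
\end{abstract}

\maketitle

\section{Introduction}

A tilting module gives rise to an equivalence between subcategories of two module categories (Brenner--Butler, Miyashita \cite{Mi}) and to an equivalence of bounded derived categories (Happel \cite{Hap}, Rickard \cite{Ric}). Sauter \cite{Sa} introduced $n$-tilting subcategories $\mcT$ of an arbitrary exact category $\mcE$. Each comes with a triangle functor $D^b(\mcE)\to D^b(\modi{\mcT})$. This functor can fail to be an equivalence, and $\mcT$ is called \emph{ideq} when it is one. Our aim is a simpler proof of her main result, \cite[Thm.~1.1, Thm.~6.14]{Sa}:

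\begin{thm}[cf. Thm.~\ref{main}]\label{intro}
For an exact category $\mcE$ with enough projectives $\mcP$, these conditions are equivalent:
\begin{itemize}
\item[(1)] There is an equivalence of exact categories between $\mcE$ and a finitely resolving subcategory of $\modi{\mcP}$.
\item[(2)] For some $n\geq 0$, some $n$-tilting subcategory of $\mcE$ is ideq.
\item[(3)] For all $n\geq 0$, all $n$-tilting subcategories of $\mcE$ are ideq.
\end{itemize}
\end{thm}

The only earlier proof we know is that of \cite{Sa}. It rests on a Miyashita theorem for functor categories, \cite[Thm.~6.13]{Sa}. That theorem needs Auslander--Buchweitz approximations, two further characterizations of tilting, a tilting subcategory of left $\mcT$-modules with its Tor-orthogonal category, and results on a Hom--tensor adjunction from a companion paper. We use none of these, and we take only definitions from \cite{Sa}. (We do not reprove the Miyashita theorem, which is of independent interest.)

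Instead, call $X\in D^-(\mcE)$ \emph{Hom-bounded} if each $Y\in D^-(\mcE)$ satisfies $\Hom(Y[i],X)=0$ for $i\gg0$. We show:
\begin{itemize}
\item[(I)] The Hom-bounded objects of $D^-(\modi{\mcT})$ are those of $D^b(\modi{\mcT})$, cf. Lemma~\ref{modB}.
\item[(II)] The functor $D^b(\mcE)\to D^b(\modi{\mcT})$ is the restriction of an equivalence $D^-(\mcE)\to D^-(\modi{\mcT})$, cf. Lemma~\ref{perp} and Theorem~\ref{criterion}.
\end{itemize}
So $\mcT$ is ideq precisely when $D^b(\mcE)$ is the category of Hom-bounded objects of $D^-(\mcE)$, and $\mcT$ has disappeared from the condition. It remains only to translate this condition into (1), which is the one step using projectives in $\mcE$. In particular we get, at no extra cost:

\begin{cor}[cf. Cor.~\ref{independent}]
Let $\mcT$ be $n$-tilting and $\mcT'$ be $m$-tilting in an arbitrary exact category. Then $\mcT$ is ideq if and only if $\mcT'$ is. Ideq or not, $D^b(\modi{\mcT})$ and $D^b(\modi{\mcT'})$ are triangle equivalent.
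\end{cor}

The first assertion is the equivalence of (a) and (b) in \cite[Conj.~6.25]{Sa}. The second was obtained in \cite[Cor.~6.23]{Sa} assuming another conjecture.

The ingredients have precursors. The Hom-vanishing test in (I) is the one Rickard used for module categories of rings in \cite[Section~6]{Ric}. Lemma~\ref{perp} is an instance of known results on subcategories of uniformly bounded (co)resolution dimension, cf. Henrard--van Roosmalen \cite{HR} and Positselski--\v{S}\v{t}ov\'{\i}\v{c}ek \cite{PS}. Lemma~\ref{embed} is due to Enomoto \cite{En}. We prove all three here. The closest recent work is by Lawson, Letz and Sauter \cite{LLS}. They construct a resolving completion of $\mcE$ from an orthogonal subcategory of its derived category and relate it to tilting, pointing out that the boundedness conditions have to be matched. Our contribution is to match them by Rickard's test.

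Throughout, as in \cite{Sa}, exact categories are idempotent complete. We make no smallness assumption, and enlarge the universe where functor categories or Verdier quotients require it. Section~2 fixes notation, Sections~3 and~4 contain the two arguments, and Section~5 deduces the theorem.

\section{Subcategories and functor categories}

Let $\mcE$ be an exact category, cf. \cite{Bue}. Subcategories are full, additive and closed under isomorphisms. An extension-closed subcategory carries the induced exact structure. A long sequence is \textbf{exact} in $\mcE$ if it is spliced from short exact sequences of $\mcE$.

\subsection{Perpendicular and resolving subcategories}
For a subcategory $\mcT$ put
\[
\mcT^{\perp}=\{X\in\mcE\mid \Ext^i_{\mcE}(T,X)=0\text{ for all }T\in\mcT,\ i\geq1\}.
\]
It is closed under extensions, summands and cokernels of inflations.

\begin{dfn}
A subcategory $\mcX$ of $\mcE$ is \textbf{resolving} if it is closed under extensions and kernels of deflations, and every object of $\mcE$ receives a deflation from an object of $\mcX$. It is \textbf{finitely resolving} if, moreover, every $E\in\mcE$ admits an exact sequence $0\to X_r\to\cdots\to X_0\to E\to0$ with all $X_i\in\mcX$, where $r$ may depend on $E$.
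\end{dfn}

\subsection{Functors resolved by representables}\label{functors}
Let $\mcS$ be an idempotent complete additive category and write $h_S=\Hom_{\mcS}(-,S)$. The category $\modi{\mcS}$ consists of the contravariant additive functors $F$ from $\mcS$ to abelian groups which admit a resolution
\[
\cdots\to h_{S_1}\to h_{S_0}\to F\to0 .
\]
Inside the abelian category of all such additive functors, $\modi{\mcS}$ is closed under extensions, summands and kernels of epimorphisms. It is an exact category with enough projectives, and these are the representable functors. For these consequences of the horseshoe lemma see \cite[Prop.~2.6]{En}.

If $\mcE$ has enough projectives $\mcP$, we have the exact functor
\[
f_{\mcP}\colon\mcE\to\modi{\mcP},\qquad X\mapsto\Hom_{\mcE}(-,X)|_{\mcP}.
\]
Indeed, it takes a projective resolution of $X$ to a resolution by representables. By Yoneda's lemma it restricts to an equivalence between the categories of projectives.

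\section{Bounded objects in the derived category}

We index complexes cohomologically. For $*\in\{b,-\}$, let $K^*(\mcE)$ be the homotopy category of bounded, respectively right bounded, complexes. The derived category $D^*(\mcE)$ is its Verdier quotient by the acyclic (that is, exact) complexes. We use the following textbook facts, cf. \cite[Sections~10--12]{Ke} and \cite[Chapters~3, 4]{Kr}.
\begin{itemize}
\item[(D1)] The functor $D^b(\mcE)\to D^-(\mcE)$ is fully faithful, and we identify $D^b(\mcE)$ with its essential image. For $X,Y\in\mcE$ and $i\geq0$ one has $\Hom_{D^-(\mcE)}(X,Y[i])=\Ext^i_{\mcE}(X,Y)$.
\item[(D2)] If $A\xrightarrow{v}C\to A'$ is a degreewise short exact sequence of complexes, then the canonical map $\cone(v)\to A'$ is a quasi-isomorphism.
\item[(D3)] If $\mcE$ has enough projectives $\mcP$, then $K^-(\mcP)\to D^-(\mcE)$ is an equivalence, and $\Hom_{K^-(\mcE)}(Q,-)=\Hom_{D^-(\mcE)}(Q,-)$ for $Q\in K^-(\mcP)$. Hence an exact functor between exact categories with enough projectives induces an equivalence on $D^-$ if it restricts to an equivalence between the projectives.
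\item[(D4)] Let $\mcX\subset\mcE$ be a subcategory such that every $A\in K^*(\mcE)$ admits a quasi-isomorphism $A\to X$ with $X\in K^*(\mcX)$. Then, by the calculus of fractions, the canonical functor
\[
K^*(\mcX)/\{\text{complexes acyclic in }\mcE\}\to D^*(\mcE)
\]
is an equivalence.
\end{itemize}

\begin{dfn}
An object $X$ of a triangulated category $\mcC$ is \textbf{Hom-bounded} if for every $Y\in\mcC$ there is an integer $i_0$ with $\Hom_{\mcC}(Y[i],X)=0$ for all $i\geq i_0$. These objects form a triangulated subcategory $\mcC^{\hb}$. An exact category $\mcE$ has \textbf{property (B)} if
\[
\boxed{D^b(\mcE)=D^-(\mcE)^{\hb}}
\]
\end{dfn}

\begin{lem}\label{transfer}
Let $g\colon\mcE\to\mcF$ be an exact functor such that $D^-(g)$ is an equivalence. Then $D^b(g)$ is fully faithful, and any two of the following statements imply the third: $\mcE$ has \textup{(B)}; $\mcF$ has \textup{(B)}; $D^b(g)$ is an equivalence.
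\end{lem}

\begin{proof}
Full faithfulness follows from (D1). A triangle equivalence preserves and reflects Hom-boundedness. So the three statements are the three possible equalities among the following subcategories of $D^-(\mcF)$: the essential image of $D^b(\mcE)$, the category $D^b(\mcF)$, and $D^-(\mcF)^{\hb}$.
\end{proof}

\begin{lem}[cf. {\cite[Section~6]{Ric}}]\label{modB}
For every idempotent complete additive category $\mcS$, the category $\mcM=\modi{\mcS}$ has \textup{(B)}.
\end{lem}

\begin{proof}
Let $X$ be a bounded complex and $Y$ a right bounded complex of projectives. For $i\gg0$ there is no degree in which both $Y[i]$ and $X$ are non-zero. Thus $X$ is Hom-bounded by (D3).

Conversely, let $X\in D^-(\mcM)$ be Hom-bounded. By (D3) we may assume that its terms are representable. Its cohomology functors, computed objectwise, satisfy $(H^{-a}X)(S)=\Hom(h_S[a],X)$. Suppose that $H^{-a}X\neq0$ for arbitrarily large $a$. For each $j\geq0$ choose $a_j\geq2j$ and $S_j\in\mcS$ with $\Hom(h_{S_j}[a_j],X)\neq0$, and form the complex
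\[
Y=(\cdots\xrightarrow{0}h_{S_2}\xrightarrow{0}h_{S_1}\xrightarrow{0}h_{S_0}\to0\to\cdots),\qquad Y^{-j}=h_{S_j}.
\]
Then $h_{S_j}[a_j]$ is a summand of $Y[a_j-j]$, so $\Hom(Y[a_j-j],X)\neq0$ for all $j$. Since $a_j-j\geq j$, this contradicts Hom-boundedness.

Hence there is an $r$ with $H^iX=0$ for all $i<r$. Put $F=\coker d^{r-1}$. The sequence $\cdots\to X^{r-1}\to X^r\to F\to0$ is a resolution by representables, so $F$ and all $\im d^i$ with $i<r$ lie in $\mcM$. Therefore the canonical map from $X$ to the bounded complex
\[
\cdots\to 0\to F\to X^{r+1}\to X^{r+2}\to\cdots
\]
is a degreewise deflation whose kernel $\cdots\to X^{r-1}\to\im d^{r-1}\to0$ is acyclic in $\mcM$. By (D2) it is an isomorphism in $D^-(\mcM)$.
\end{proof}

\section{Tilting subcategories}

\begin{dfn}[{\cite[Def.~4.1]{Sa}}]
Let $n\geq0$. A subcategory $\mcT$ of an exact category $\mcE$ is $n$-\textbf{tilting} if
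\begin{itemize}
\item[(T1)] $\mcT\subset\mcT^{\perp}$, the exact category $\mcT^{\perp}$ has enough projectives, and these are exactly the objects of $\mcT$;
\item[(T2)] every $A\in\mcE$ admits an exact sequence $0\to A\to X^0\to\cdots\to X^n\to0$ with all $X^j\in\mcT^{\perp}$.
\end{itemize}
(In \cite{Sa}, $\mcT^{\perp}$ is also required to be coresolving. This is automatic from (T2).)
\end{dfn}

\begin{lem}[cf. \cite{HR}, \cite{PS}]\label{perp}
If $\mcT$ is $n$-tilting, then the inclusion $\iota\colon\mcT^{\perp}\to\mcE$ induces equivalences $D^*(\mcT^{\perp})\to D^*(\mcE)$ for $*\in\{b,-\}$.
\end{lem}

\begin{proof}
For $n=0$ we have $\mcT^{\perp}=\mcE$, so let $n\geq1$. We first note:
\begin{itemize}
\item[($\dagger$)] If $0\to A\to X^0\to\cdots\to X^{n-1}\to Z\to0$ is exact in $\mcE$ and all $X^j$ lie in $\mcT^{\perp}$, then $Z\in\mcT^{\perp}$.
\end{itemize}
Indeed, dimension shift gives $\Ext^i(T,Z)\cong\Ext^{i+n}(T,A)$ for $T\in\mcT$ and $i\geq1$. The latter group vanishes, by the same formula applied to the sequence in (T2).

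By ($\dagger$), a complex over $\mcT^{\perp}$ which is acyclic in $\mcE$ has all its cycles in $\mcT^{\perp}$, so it is acyclic in $\mcT^{\perp}$. By (D4) it remains to find, for each $A\in K^*(\mcE)$, a quasi-isomorphism from $A$ to a complex in $K^*(\mcT^{\perp})$.

Using (T2), choose inflations $u^i\colon A^i\to U^i$ with $U^i\in\mcT^{\perp}$, taking $U^i=0$ whenever $A^i=0$. Let $C$ be the contractible complex with $C^i=U^i\oplus U^{i+1}$ and differential $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. The morphisms
\[
v^i\colon A^i\xrightarrow{\left(\begin{smallmatrix}1\\u^{i+1}d^i\end{smallmatrix}\right)}A^i\oplus U^{i+1}\xrightarrow{u^i\oplus1}U^i\oplus U^{i+1}
\]
are composites of two inflations, and they form a chain map $v\colon A\to C$. Put $A_1=\coker v\in K^*(\mcE)$. Since $C$ is contractible, $\cone(v)\cong A[1]$ in $K^*(\mcE)$. So (D2) gives a quasi-isomorphism $A\to A_1[-1]$.

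Applying this construction $n$ times, we get a quasi-isomorphism $A\to A_n[-n]$ and, in each degree $i$, an exact sequence
\[
0\to A^i\to C_0^i\to\cdots\to C_{n-1}^i\to A_n^i\to0
\]
with all $C_j^i\in\mcT^{\perp}$. By ($\dagger$), $A_n$ lies in $K^*(\mcT^{\perp})$.
\end{proof}

\section{Derived equivalences from tilting}

\begin{dfn}[{\cite[Section~6]{Sa}}]
Let $\mcT$ be $n$-tilting in $\mcE$. By (T1), Subsection~\ref{functors} applies to $\mcT^{\perp}$ and gives the \textbf{tilting functor} $f_{\mcT}\colon\mcT^{\perp}\to\modi{\mcT}$. The subcategory $\mcT$ is \textbf{ideq} if the \textbf{derived tilting functor}
\[
F_{\mcT}\colon D^b(\mcE)\xrightarrow{D^b(\iota)^{-1}}D^b(\mcT^{\perp})\xrightarrow{D^b(f_{\mcT})}D^b(\modi{\mcT})
\]
is an equivalence.
\end{dfn}

\subsection{Arbitrary exact categories}

\begin{thm}\label{criterion}
Let $\mcT$ be an $n$-tilting subcategory of an exact category $\mcE$.
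\begin{itemize}
\item[(a)] $F_{\mcT}$ extends to a triangle equivalence $D^-(\mcE)\to D^-(\modi{\mcT})$, and this restricts to an equivalence $D^-(\mcE)^{\hb}\to D^b(\modi{\mcT})$.
\item[(b)] $\mcT$ is ideq if and only if $\mcE$ has \textup{(B)}.
\end{itemize}
\end{thm}

\begin{proof}
ad (a) The functor $D^-(\iota)$ is an equivalence by Lemma~\ref{perp}, and $D^-(f_{\mcT})$ is one by (T1) and (D3). So $G=D^-(f_{\mcT})\circ D^-(\iota)^{-1}$ is a triangle equivalence extending $F_{\mcT}$. It identifies $D^-(\mcE)^{\hb}$ with $D^-(\modi{\mcT})^{\hb}$, which is $D^b(\modi{\mcT})$ by Lemma~\ref{modB}.

ad (b) The restriction $F_{\mcT}$ of $G$ is an equivalence if and only if $D^b(\mcE)$ is the whole preimage of $D^b(\modi{\mcT})$ under $G$. By (a) this preimage is $D^-(\mcE)^{\hb}$.
\end{proof}

Neither (B) nor $D^-(\mcE)^{\hb}$ depends on $\mcT$. Hence:

\begin{cor}\label{independent}
If $\mcT$ is $n$-tilting and $\mcT'$ is $m$-tilting in $\mcE$, then $D^b(\modi{\mcT})$ and $D^b(\modi{\mcT'})$ are triangle equivalent, and $\mcT$ is ideq if and only if $\mcT'$ is. \qed
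\end{cor}

\subsection{Exact categories with enough projectives}

We now translate (B) into condition (1) of Theorem~\ref{intro}. Tilting plays no role in this.

\begin{lem}[{\cite[Prop.~2.8]{En}}]\label{embed}
If $\mcE$ has enough projectives $\mcP$, then $f_{\mcP}$ is an equivalence of exact categories onto a resolving subcategory of $\modi{\mcP}$.
\end{lem}

\begin{proof}
By (D3) and (D1), $f_{\mcP}$ is bijective on $\Hom$ and $\Ext^1$. So it is an equivalence of exact categories onto an extension-closed subcategory, and this subcategory contains the representables. Let $g\colon Y\to Z$ be such that $f_{\mcP}(g)$ is a deflation. Then a deflation $P\to Z$ with $P\in\mcP$ factors through $g$. As $\mcE$ is idempotent complete, this forces $g$ to be a deflation (\cite[Prop.~7.6]{Bue}), and so $\ker f_{\mcP}(g)\cong f_{\mcP}(\ker g)$.
\end{proof}

\begin{lem}\label{resolving}
An idempotent complete resolving subcategory $\mcX$ of $\mcM=\modi{\mcS}$ has \textup{(B)} if and only if it is finitely resolving.
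\end{lem}

\begin{proof}
Every projective of $\mcM$ is a summand of an object of $\mcX$, hence lies in $\mcX$. As $\mcX$ is closed under kernels of deflations, it has enough projectives, and they are those of $\mcM$. So $D^-(\mcX)\to D^-(\mcM)$ is an equivalence by (D3). By Lemmas~\ref{transfer} and~\ref{modB}, the functor $D^b(\mcX)\to D^b(\mcM)$ is fully faithful, and it is essentially surjective if and only if $\mcX$ has (B).

If $\mcX$ is finitely resolving, the essential image is a triangulated subcategory containing $\mcM$. So it is all of $D^b(\mcM)$.

Conversely, suppose that $F\in\mcM$ is isomorphic in $D^b(\mcM)$ to a bounded complex $X$ over $\mcX$. Evaluation at an object of $\mcS$ is exact, so $H^0X\cong F$ and $H^iX=0$ for $i\neq0$. With $Z^i=\ker d^i$ we get exact sequences of functors $0\to Z^i\to X^i\to Z^{i+1}\to0$ for $i\geq0$, and $Z^i=0$ for $i\gg0$. Now $\mcM$, and therefore $\mcX$, is closed under kernels of epimorphisms of functors. Descending induction gives $Z^0\in\mcX$. Thus, for large $r$,
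\[
0\to X^{-r}\to\cdots\to X^{-1}\to Z^0\to F\to0
\]
is a resolution of $F$ by objects of $\mcX$. Its successive kernels lie in $\mcM$, so it is exact in $\mcM$.
\end{proof}

\begin{thm}\label{main}
Let $\mcE$ be an exact category with enough projectives $\mcP$. Each of the conditions \textup{(1)}, \textup{(2)}, \textup{(3)} of Theorem~\ref{intro} holds if and only if $\mcE$ has \textup{(B)}.
\end{thm}

\begin{proof}
By Theorem~\ref{criterion}, (2) implies (B) and (B) implies (3). Also (3) implies (2), since $\mcP$ is $0$-tilting.

Property (B) and idempotent completeness are invariant under equivalences of exact categories. So (1) implies (B) by Lemma~\ref{resolving}, whichever equivalence is given in (1). Finally, (B) implies (1) by Lemmas~\ref{embed} and~\ref{resolving}.
\end{proof}

\section{Examples}

\begin{exa} \textbf{(Abelian categories)}
Every abelian category $\mcE$ has (B). Bounded complexes are Hom-bounded because of the standard t-structure on $D^-(\mcE)$. Conversely, if $H^{-a}X\neq0$, then the inclusion of cycles $(\ker d^{-a})[a]\to X$ is non-zero on cohomology, hence non-zero in $D^-(\mcE)$. Use these cycles in place of the $h_{S_j}$ in the proof of Lemma~\ref{modB}. It follows that a Hom-bounded complex has bounded cohomology, so it lies in $D^b(\mcE)$.

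Thus every $n$-tilting subcategory of an abelian category is ideq. In \cite{Sa} this is shown for abelian categories with enough projectives.
\end{exa}

\begin{exa} \textbf{(Failure of (B))}
Let $k$ be a field, $\Lambda=k[x]/(x^2)$, and let $\mcE=\mcP$ be the split exact category of finitely generated projective $\Lambda$-modules. Then $\modi{\mcP}$ is the category of finitely generated $\Lambda$-modules. The module $k$ has infinite projective dimension, so $\mcE$ does not have (B), by Lemma~\ref{resolving}. The complex $\cdots\xrightarrow{x}\Lambda\xrightarrow{x}\Lambda\to0$ is Hom-bounded but does not lie in $D^b(\mcE)$.
\end{exa}

\end{document}
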